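\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{A Characterization of Hierarchical Weights in Convex Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex clustering merges observations through a weighted sum-of-norms penalty, and its solution path is commonly read as a dendrogram.
This reading is valid only if merged observations never separate again.
Sufficient conditions on the weights are known, but a characterization has been missing.
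This article determines all positive weights for which no dataset produces a split.
For the Euclidean penalty, and for every $\ell_q$ penalty with $1<q<\infty$, in dimension at least two, the weights must factor as $w_{ij}=c_ic_j$, and the factors must satisfy one variational inequality for each pair of observations.
These two conditions are also sufficient.
For the Euclidean penalty with $n$ unit masses, the admissible relative spread of the factors is of exact order $n^{-3/2}$.
For the $\ell_1$ penalty a different, polyhedral condition is necessary and sufficient.
It is further shown that every continuous, positive and strictly decreasing distance kernel, however flat, produces splits of the Euclidean path on an open set of datasets.
\end{abstract}

\section{Introduction}

Penalizing the norms of pairwise differences is a standard way to make separately estimated parameters agree exactly.
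It underlies the fused lasso \citep{friedman2007,tibshirani2011}, the network lasso \citep{hallac2015} and convex clustering \citep{pelckmans2005,lindsten2011,hocking2011}.
In convex clustering each observation has its own centroid, and a weighted sum of distances between centroids is added to a least squares loss.
Observations whose centroids coincide form a cluster.
The criterion is strictly convex, efficient solvers are available \citep{chi2015,sun2021}, and the statistical behavior has been studied from several directions \citep{radchenko2017,jiang2020,dunlap2022}.

As the tuning parameter increases from zero, the centroids travel from the observations to their common mean.
It is customary to summarize this path by a dendrogram \citep{weylandt2020}, and path algorithms save much work by contracting a cluster permanently once it has formed.
Both practices assume that clusters never split.
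Whether this is true depends on the weights in the penalty.

Several sufficient conditions are known.
\citet{friedman2007} excluded splits for the scalar fused lasso on a chain, and \citet{tibshirani2011} extended the argument under a diagonal dominance condition.
\citet{hocking2011} excluded them for the $\ell_1$ penalty with equal weights.
They conjectured the same for the Euclidean penalty, and observed that unequal weights can cause splits.
The conjecture was proved by \citet{chiquet2017}, whose theorem covers weights equal to products of the masses attached to the observations; see also \citet{jiang2020}.
For univariate data, \citet{chiquet2017} also showed that weights which decrease with the distance between observations are safe.
\citet{chi2019} proved that a prescribed tree is recovered when the weights decay fast enough along that tree.

These results leave the basic question open: which weights guarantee a hierarchy for every dataset?
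To our knowledge, the mass products and their multiples are the only positive weights previously known to do so for the Euclidean penalty.
The obstacle is that multivariate paths are curved.
A cluster is pulled by unit vectors pointing to the other clusters, and these vectors rotate as the tuning parameter changes.
Its members stay together only if the dual variables on its internal edges can absorb the rotation.

This article answers the question for positive weights.
Two observations lead to the answer.
First, when three clusters are close together and almost collinear, the unit vectors rotate arbitrarily fast.
A fused pair survives this only if its two members divide their outside weights in the same proportions, which forces $w_{ij}=c_ic_j$.
Second, for such weights the internal dual variables feel only the velocity of their own cluster, and the largest possible velocity can be determined exactly.
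The resulting criterion is necessary and sufficient.
It produces new safe weights, but shows that they form a very thin set.
It also shows that the univariate guarantee for distance-based weights has no Euclidean counterpart.
The sufficiency proofs update dual certificates in the manner of \citet{chiquet2017} and \citet{jiang2020}.

Section~\ref{sec:main} formulates the problem and states the characterizations.
Section~\ref{sec:split} constructs datasets that split and treats distance-based weights.
Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} discusses the scope of the results.
All proofs are in the Appendix.

\section{Formulation and Characterizations}\label{sec:main}

Let $V=\{1,\ldots,n\}$ with $n\ge3$.
The observation $\bm a_i\in\R^d$ has mass $m_i>0$; in most applications $m_i=1$.
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the norm in the penalty and $\|\cdot\|_*$ for its dual.
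For $\bm x=(\bm x_i)_{i\in V}$, put
\[
|\bm x|_m^2=\sum_{i}m_i|\bm x_i|^2,\qquad J(\bm x)=\sum_{i<j}w_{ij}\|\bm x_i-\bm x_j\|.
\]
The convex clustering path is
\begin{equation}\label{eq:path}
\bm x(\lambda)=\arg\min_{\bm x}\Big\{\tfrac12|\bm x-\bm a|_m^2+\lambda J(\bm x)\Big\},\qquad\lambda\ge0 .
\end{equation}
A vector $\bm x$ equals $\bm x(\lambda)$ if and only if there are $\bm u_{ij}=-\bm u_{ji}$ such that
\begin{equation}\label{eq:kkt}
m_i(\bm a_i-\bm x_i)=\lambda\sum_{j\ne i}w_{ij}\bm u_{ij},\qquad \bm u_{ij}\in\partial\|\cdot\|(\bm x_i-\bm x_j).
\end{equation}
When $\bm x_i=\bm x_j$, the inclusion means $\|\bm u_{ij}\|_*\le1$.
For $A\subset V$ we write $m(A)=\sum_{k\in A}m_k$ and $w(i,A)=\sum_{k\in A}w_{ik}$, and similarly for other arrays.

A dataset has a \emph{split} if $\bm x_i(\lambda)=\bm x_j(\lambda)$ and $\bm x_i(\mu)\ne\bm x_j(\mu)$ for some $i,j$ and some $\lambda<\mu$.
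The split is \emph{robust} if both relations persist under all sufficiently small changes of $\lambda$, $\mu$, the data and the weights.
For given masses, norm and dimension, the weights are called \emph{hierarchical} if no dataset has a split.
We use the following assumptions.

\begin{assumption}\label{as:pos}
$w_{ij}=w_{ji}>0$ for all $i\ne j$.
\end{assumption}

\begin{assumption}\label{as:norm}
The norm $\|\cdot\|$ is continuously differentiable on $\R^d\setminus\{\bm0\}$.
The set $U$ of points near which it is twice continuously differentiable, with Hessian of rank $d-1$, is dense.
\end{assumption}

The set $U$ is an open symmetric cone, and the Hessian at $\bm y\in U$ has kernel $\R\bm y$.
Assumption~\ref{as:norm} holds for every $\ell_q$ norm with $1<q<\infty$, and for the absolute value on $\R$.
Define
\begin{equation}\label{eq:sigma}
\sigma_{ij}=\max\Big\{\|\bm\xi_i\|_*:\ \bm\xi\in(\R^d)^n,\ \ \bm\xi_i=\bm\xi_j,\ \ \sum_km_k\bm\xi_k=\bm0,\ \ |\bm\xi|_m^2\le J(\bm\xi)\Big\}.
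\end{equation}
The feasible set is compact and does not involve the data.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let Assumptions~\ref{as:pos} and~\ref{as:norm} hold.
The weights are hierarchical if and only if
\begin{enumerate}
\item[(i)] $w_{ij}=c_ic_j$ for some $c_1,\ldots,c_n>0$ and all $i\ne j$, and
\item[(ii)] $\displaystyle\Big|\frac{m_i}{c_i}-\frac{m_j}{c_j}\Big|\,\sigma_{ij}\le c_i+c_j$ for all $i\ne j$.
\end{enumerate}
Otherwise some dataset has a robust split.
\end{theorem}

\begin{theorem}\label{thm:l1}
Let $d\ge1$, let $\|\cdot\|$ be the $\ell_1$ norm and let Assumption~\ref{as:pos} hold.
The weights are hierarchical if and only if
\begin{equation}\label{eq:l1}
\sum_{k\ne i,j}\Big|\frac{w_{ik}}{m_i}-\frac{w_{jk}}{m_j}\Big|\le w_{ij}\Big(\frac1{m_i}+\frac1{m_j}\Big)\qquad\text{for all }i\ne j .
\end{equation}
Otherwise some dataset has a robust split.
\end{theorem}

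If $c_i$ is proportional to $m_i$, the left sides of (ii) and \eqref{eq:l1} vanish, and we recover the theorem of \citet{chiquet2017}.
Both inequalities are strict there.
Hence the hierarchical weights form a set of full dimension $n(n-1)/2$ for the $\ell_1$ penalty, and a set of dimension $n$ in Theorem~\ref{thm:main}.
The next result gives the width of the latter set.

\begin{corollary}\label{cor:rate}
Let the penalty be Euclidean, with $d\ge2$, $n\ge6$, $m_i=1$ and $w_{ij}=c_ic_j$.
Put $\rho=\max_ic_i/\min_ic_i$.
The weights are hierarchical if $\rho\le1+n^{-3/2}$, and are not hierarchical if $\rho>1+288\,n^{-3/2}$.
\end{corollary}

\section{Construction of Splitting Data}\label{sec:split}

The necessity of the conditions above is proved by prescribing the solution and the dual variables at $\lambda=1$, and then reading the data off \eqref{eq:kkt}.
Assumptions~\ref{as:pos} and~\ref{as:norm} are in force throughout this section.

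\subsection{A Marginally Fused Pair}\label{sec:pair}

Fix a partition of $V$ that contains the block $S=\{i,j\}$.
For blocks $\alpha\ne\beta$, let $M_\alpha=m(\alpha)$ and $W_{\alpha\beta}=\sum_{k\in\alpha}w(k,\beta)$.
A configuration $\bm y=(\bm y_\alpha)$ is \emph{admissible} if all differences $\bm y_\alpha-\bm y_\beta$ lie in $U$.
We identify it with the element of $(\R^d)^n$ that equals $\bm y_\alpha$ on the block $\alpha$.
Let $\bm p_{\alpha\beta}$ and $\mathbf H_{\alpha\beta}$ be the gradient and the Hessian of $\|\cdot\|$ at $\bm y_\alpha-\bm y_\beta$.
Define $\bm\xi$ and $\bm r$ by the linear system
\begin{equation}\label{eq:balance}
M_\alpha\bm\xi_\alpha=\sum_{\beta\ne\alpha}W_{\alpha\beta}(\bm p_{\alpha\beta}+\bm r_{\alpha\beta}),\qquad
\bm r_{\alpha\beta}=-\mathbf H_{\alpha\beta}(\bm\xi_\alpha-\bm\xi_\beta).
\end{equation}
Its matrix in the unknown $\bm\xi$ is positive definite, so the solution is unique.
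As the proof of Lemma~\ref{lem:pair} shows, $-\bm\xi_\alpha$ is the velocity of the block $\alpha$ and $\bm r_{\alpha\beta}$ is the rate of change of $\bm p_{\alpha\beta}$.
Finally, put
\begin{equation}\label{eq:z}
\bm z=\frac1{w_{ij}}\Big\{m_i\bm\xi_S-\sum_{\beta\ne S}w(i,\beta)(\bm p_{S\beta}+\bm r_{S\beta})\Big\}.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\bm y$ be admissible and $\|\bm v\|_*=1$.
Suppose that $t\mapsto\|\bm v+t\bm z\|_*$ has a derivative larger than $1$ at $t=0$.
Then the data
\begin{equation}\label{eq:data}
\bm a_k=\bm y_\alpha+\frac1{m_k}\Big\{\sum_{\beta\ne\alpha}w(k,\beta)\bm p_{\alpha\beta}+(\mathbf 1_{\{k=i\}}-\mathbf 1_{\{k=j\}})w_{ij}\bm v\Big\},\qquad k\in\alpha,
\end{equation}
have a robust split of the pair $i,j$.
In particular, a robust split exists whenever $\|\bm z\|_*>1$.
\end{lemma}

\subsection{Two Degenerate Configurations}

It remains to make $\bm z$ large.
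Shrinking a configuration makes it rigid, in the sense that it can only contract homothetically.
This is the parallel redrawing phenomenon of rigidity theory \citep{whiteley1996}.

\begin{lemma}\label{lem:rigid}
Let $\bm y$ be admissible with $\sum_\alpha M_\alpha\bm y_\alpha=\bm0$, and suppose that no three of the points $\bm y_\alpha$ are collinear.
As $\varepsilon\downarrow0$, the vector $\bm\xi$ associated with $\varepsilon\bm y$ converges to $J(\bm y)\,\bm y/|\bm y|_m^2$.
\end{lemma}

Now let $d\ge2$ and let the partition have three blocks $S=\{i,j\}$, $C$ and $D$.
Choose $\bm e\in U$, a vector $\bm f$ linearly independent of $\bm e$, and numbers $h_C<h_S<h_D$.
For small $\theta>0$, the flat triangle
\begin{equation}\label{eq:triangle}
\bm y_S=\theta^2(h_S\bm e+\theta\bm f),\qquad \bm y_C=\theta^2h_C\bm e,\qquad \bm y_D=\theta^2h_D\bm e
\end{equation}
is admissible.
Put
\[
F_\alpha=\frac1{M_\alpha}\sum_{\beta\ne\alpha}W_{\alpha\beta}\sign(h_\alpha-h_\beta),\qquad
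\Gamma=w(i,C)\,w(j,D)-w(i,D)\,w(j,C).
\]

\begin{lemma}\label{lem:blow}
Let $\mathcal W$ be a compact set of positive weight arrays.
Suppose that for each of them $\Gamma\ne0$ and the three points $(h_\alpha,F_\alpha)\in\R^2$ are not collinear.
Then the vector $\bm z$ associated with \eqref{eq:triangle} satisfies
\[
|\bm z|\to\infty\quad\text{and}\quad\ip{\bm z}{\bm e}/|\bm z|\to0\qquad\text{as }\theta\downarrow0,
\]
uniformly over $\mathcal W$.
\end{lemma}

\subsection{Distance-Based Weights}

In practice the weights are often computed from the data, as $w_{kl}=\kappa(|\bm a_k-\bm a_l|)$ for a kernel $\kappa$.
Theorem~\ref{thm:main} does not apply directly, because the data \eqref{eq:data} must now reproduce the weights used to define them.
A fixed point argument removes the circularity.

\begin{theorem}\label{thm:kernel}
Let the penalty be Euclidean, with $d\ge2$, $n\ge4$ and $m_k=1$.
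Let $\kappa:[0,\infty)\to(0,\infty)$ be continuous and strictly decreasing on some interval $[0,t_0]$ with $t_0>0$.
Then there is a nonempty open set of datasets whose path with weights $w_{kl}=\kappa(|\bm a_k-\bm a_l|)$ has a split.
\end{theorem}

The theorem covers the Gaussian and exponential kernels at every bandwidth.
For observations with an everywhere positive joint density, it shows that a split has positive probability.

\section{Examples}\label{sec:examples}

All masses equal one in this section, and $\|\cdot\|$ is Euclidean unless stated otherwise.

\textbf{Case 1}: three observations.
Any positive weights factor as $c_ic_j$.
If $k$ is the third index, then $\sigma_{ij}=(c_i+c_j)c_k/2$, and condition (ii) reads $|w_{ik}-w_{jk}|\le2w_{ij}$.
This is \eqref{eq:l1}, so for $n=3$ the dimension plays no role.

\textbf{Case 2}: four observations.
Let $w_{14}=w_{23}=1+\eta$ with $0<\eta\le1$, and let the other four weights equal one.
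Condition \eqref{eq:l1} holds, so no dataset on the line has a split.
However, $w_{13}w_{24}\ne w_{14}w_{23}$, so condition (i) fails.
In the plane there is an open set of splitting datasets for every $\eta>0$.

\textbf{Case 3}: one heavy observation.
Let $n\ge6$, $w_{1k}=1+\eta$ for $k\ge2$ with $\eta\ge0$, and $w_{kl}=1$ otherwise.
For the $\ell_1$ penalty the weights are hierarchical exactly when $\eta\le2/(n-4)$.
For the Euclidean penalty with $d\ge2$, they are hierarchical when $\eta\le n^{-3/2}$ and are not when $\eta>288\,n^{-3/2}$.

\section{Discussion}\label{sec:discussion}

We have characterized the positive weights for which the convex clustering path is a hierarchy for all data, for every $\ell_q$ penalty with $1\le q<\infty$.
With the Euclidean penalty and unit masses, such weights are almost constant.
A dendrogram computed with informative weights must therefore be justified by properties of the data, as in \citet{chi2019}, or by checking \eqref{eq:kkt} along the path.

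Two cases are not covered.
We do not classify weights with zero entries, such as nearest neighbor graphs, where one would ask only that adjacent observations stay fused.
Nor do we treat nonsmooth norms other than $\ell_1$.
Our constructions also say nothing about how often splits occur for a given data distribution, beyond the positivity of the probability.

\appendix
\section{Proof of the main results}

The proofs of Lemmas~\ref{lem:pair}--\ref{lem:blow} are independent of the theorems.
We use one general estimate.
Let $L$ be the space of vectors that are constant on a given set $S\subset V$.
For $0\le\lambda_0<\lambda_1$, let $\bm x^0$ and $\bm x^1$ minimize the objective in \eqref{eq:path} over $L$ at these two parameters.
With $\ip{\cdot}{\cdot}_m$ denoting the inner product of $|\cdot|_m$, optimality gives
\[
\ip{\bm x^s-\bm a}{\bm x^{1-s}-\bm x^s}_m+\lambda_s\{J(\bm x^{1-s})-J(\bm x^s)\}\ge0,\qquad s=0,1 .
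\]
Adding the two inequalities and using the triangle inequality for $J$, we obtain
\begin{equation}\label{eq:speed}
|\bm x^0-\bm x^1|_m^2\le(\lambda_1-\lambda_0)\{J(\bm x^0)-J(\bm x^1)\}\le(\lambda_1-\lambda_0)\,J(\bm x^0-\bm x^1).
\end{equation}
In particular, the minimizer over $L$ is continuous in $\lambda$.
Taking $S$ to be a singleton, so is $\bm x(\lambda)$.
Since $J$ is translation invariant, we also have $\sum_km_k\bm x^s_k=\sum_km_k\bm a_k$.

\subsection{Proof of Theorem~\ref{thm:main}}

Whenever (i) holds, write $q_i=m_i/c_i$.

\emph{Sufficiency.}
Assume (i) and (ii).
Let $\bm x^0=\bm x(\lambda_0)$, and let $S=\{k:\bm x^0_k=\bm y_0\}$ be a cluster with at least two members.
Given $\lambda_1>\lambda_0$, let $\bm x^1$ be the minimizer over $L$ at $\lambda_1$, and let $\bm y_1$ be its value on $S$.
We show that $\bm x^1=\bm x(\lambda_1)$.

By \eqref{eq:speed}, the vector $(\bm x^0-\bm x^1)/(\lambda_1-\lambda_0)$ is feasible in \eqref{eq:sigma} for every pair in $S$.
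Hence (ii) gives
\begin{equation}\label{eq:slack}
|q_i-q_j|\,\|\bm y_0-\bm y_1\|_*\le(\lambda_1-\lambda_0)\,c(S),\qquad i,j\in S .
\end{equation}
For $i\in S$, define
\[
\bm R_i(\bm y)=m_i(\bm a_i-\bm y)-\frac{c_i}{c(S)}\sum_{j\in S}m_j(\bm a_j-\bm y).
\]
Let $\bm u^0$ satisfy \eqref{eq:kkt} at $\lambda_0$.
For $k\notin S$, the norm is differentiable at $\bm y_0-\bm x_k^0\ne\bm0$, so $\bm u^0_{ik}$ is the same for all $i\in S$.
The edges leaving $S$ thus contribute $c_i$ times a common vector to the $i$th equation in \eqref{eq:kkt}.
This contribution cancels in $\bm R_i$, and therefore
\begin{equation}\label{eq:R0}
\bm R_i(\bm y_0)=\lambda_0\sum_{j\in S\setminus\{i\}}c_ic_j\bm u^0_{ij}.
\end{equation}

The minimization over $L$ is a convex clustering problem in which $S$ is a single point.
Its optimality conditions provide subgradients $\bm u^1_{kl}$ for $k,l\notin S$, and one subgradient $\bm g_k$ at $\bm y_1-\bm x_k^1$ for each $k\notin S$.
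Put $\bm u^1_{ik}=\bm g_k=-\bm u^1_{ki}$ for all $i\in S$.
Then \eqref{eq:kkt} holds at every $k\notin S$, and
\[
\sum_{j\in S}m_j(\bm a_j-\bm y_1)=\lambda_1c(S)\sum_{k\notin S}c_k\bm g_k .
\]
The remaining equations in \eqref{eq:kkt} therefore read
\begin{equation}\label{eq:R1}
\bm R_i(\bm y_1)=\lambda_1\sum_{j\in S\setminus\{i\}}c_ic_j\bm u^1_{ij},\qquad i\in S .
\end{equation}
We have
\[
\bm R_i(\bm y_1)-\bm R_i(\bm y_0)=\Big\{m_i-\frac{c_i\,m(S)}{c(S)}\Big\}(\bm y_0-\bm y_1)
=\sum_{j\in S\setminus\{i\}}c_ic_j\,\frac{q_i-q_j}{c(S)}\,(\bm y_0-\bm y_1).
\]
Together with \eqref{eq:R0}, this shows that \eqref{eq:R1} is solved by
\[
\bm u^1_{ij}=\frac1{\lambda_1}\Big\{\lambda_0\bm u^0_{ij}+\frac{q_i-q_j}{c(S)}(\bm y_0-\bm y_1)\Big\}.
\]
These vectors are antisymmetric, and $\|\bm u^1_{ij}\|_*\le1$ by \eqref{eq:slack}.
Thus $\bm x^1=\bm x(\lambda_1)$, and $S$ is still fused at $\lambda_1$.

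\emph{Necessity of (i).}
Suppose that no dataset has a robust split.
Let $n\ge4$, fix distinct $i,j,k$, and take $C=\{k\}$ and $D=V\setminus\{i,j,k\}$.
The numbers $F_\alpha$ depend on $h$ only through the order $h_C<h_S<h_D$, and $F_C<0<F_D$.
For fixed $h_C$ and $h_D$, at most one value of $h_S$ makes the points $(h_\alpha,F_\alpha)$ collinear; choose another value.
If $\Gamma\ne0$, then Lemmas~\ref{lem:blow} and~\ref{lem:pair} produce a robust split.
So $\Gamma=0$, which gives
\[
\frac{w_{ik}}{w_{jk}}=\frac{w(i,D)}{w(j,D)}=\frac{w(i,V\setminus S)}{w(j,V\setminus S)}.
\]
The last ratio does not depend on $k$.
It follows that $w_{ij}w_{ik}/w_{jk}$ is unchanged when $k$, or symmetrically $j$, is replaced by a fourth index.
So it depends only on $i$, and this is trivially true for $n=3$ as well.
Denote it by $c_i^2$ with $c_i>0$.
Then
\[
c_i^2c_j^2=\frac{w_{ij}w_{ik}}{w_{jk}}\cdot\frac{w_{ij}w_{jk}}{w_{ik}}=w_{ij}^2,
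\]
which proves (i).

\emph{Necessity of (ii).}
Use the partition into $S=\{i,j\}$ and singletons.
By (i), $w(i,\beta)=c_iW_{S\beta}/(c_i+c_j)$.
Substituting \eqref{eq:balance} into \eqref{eq:z} gives
\begin{equation}\label{eq:zrank}
\bm z=\frac1{c_ic_j}\Big\{m_i-\frac{c_i(m_i+m_j)}{c_i+c_j}\Big\}\bm\xi_S=\frac{q_i-q_j}{c_i+c_j}\,\bm\xi_S .
\end{equation}
Optimizing \eqref{eq:sigma} along rays shows that
\begin{equation}\label{eq:Phi}
\sigma_{ij}=\sup\Big\{\frac{J(\bm y)\,\|\bm y_i\|_*}{|\bm y|_m^2}:\ \bm y\ne\bm0,\ \ \bm y_i=\bm y_j,\ \ \sum_km_k\bm y_k=\bm0\Big\}.
\end{equation}
The ratio is continuous in $\bm y$.
Since $d\ge2$, the admissible configurations with no three collinear points are dense in this set.
By Lemma~\ref{lem:rigid}, the supremum of $\|\bm\xi_S\|_*$ over admissible configurations is therefore at least $\sigma_{ij}$.
If (ii) fails, \eqref{eq:zrank} yields a configuration with $\|\bm z\|_*>1$, and Lemma~\ref{lem:pair} yields a robust split. \qed

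\subsection{Proof of Theorem~\ref{thm:l1}}

We first take $d=1$.

\emph{Necessity.}
Use the partition into $S=\{i,j\}$ and singletons.
Any signs $s_k=\sign(y_S-y_k)$, $k\notin S$, are realized by an admissible configuration.
The Hessians vanish, so \eqref{eq:balance} and \eqref{eq:z} give
\[
w_{ij}z=\frac{m_im_j}{m_i+m_j}\sum_{k\ne i,j}s_k\Big(\frac{w_{jk}}{m_j}-\frac{w_{ik}}{m_i}\Big).
\]
If \eqref{eq:l1} fails for $i,j$, a suitable choice of signs gives $|z|>1$, and Lemma~\ref{lem:pair} applies.

\emph{Sufficiency.}
Let $S$ be a cluster at $\lambda_0$, with dual variables $u^0$.
Let $y(\lambda)$ be the value on $S$ of the minimizer over $L$.
By continuity, the signs $s_k$ of the differences between $y(\lambda)$ and the other coordinates of this minimizer are constant and nonzero on some interval $[\lambda_0,\lambda_0+\delta]$.
On this interval,
\[
\sum_{i\in S}m_i\{a_i-y(\lambda)\}=\lambda\sum_{k\notin S}w(k,S)s_k .
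\]
Hence the residual $R_i(\lambda)=m_i\{a_i-y(\lambda)\}-\lambda\sum_{k\notin S}w_{ik}s_k$, for $i\in S$, is affine in $\lambda$.
Its slope is
\[
\frac{m_i}{m(S)}\sum_{k\notin S}w(k,S)s_k-\sum_{k\notin S}w_{ik}s_k=\sum_{j\in S\setminus\{i\}}w_{ij}f_{ij},
\]
where
\[
f_{ij}=\frac{m_im_j}{m(S)\,w_{ij}}\sum_{k\notin S}s_k\Big(\frac{w_{jk}}{m_j}-\frac{w_{ik}}{m_i}\Big).
\]
The array $f$ is antisymmetric, and \eqref{eq:l1} gives $|f_{ij}|\le(m_i+m_j)/m(S)\le1$.
Also $R_i(\lambda_0)=\lambda_0\sum_{j\in S\setminus\{i\}}w_{ij}u^0_{ij}$.
For $\lambda\in(\lambda_0,\lambda_0+\delta]$, the variables
\[
u_{ij}=\{\lambda_0u_{ij}^0+(\lambda-\lambda_0)f_{ij}\}/\lambda,\qquad i,j\in S,
\]
therefore extend the dual variables of the problem over $L$ to a solution of \eqref{eq:kkt}.
So $S$ remains fused on $[\lambda_0,\lambda_0+\delta]$.
For each pair $i,j$, the set $\{\lambda:x_i(\lambda)=x_j(\lambda)\}$ is thus closed and contains a right neighborhood of each of its points.
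It is a half-line.

For $d\ge2$ the problem separates over coordinates, which proves sufficiency.
For necessity, place a robustly splitting scalar dataset in the first coordinate and zeros in the others.
A scalar dataset close to zero is completely fused for $\lambda$ near $1$.
Indeed, with $\bar a$ its mass-weighted mean, \eqref{eq:kkt} is solved by $x_k=\bar a$ and
\[
u_{kl}=\frac{m_k(a_k-\bar a)-m_l(a_l-\bar a)}{\lambda nw_{kl}}.
\]
The split of Lemma~\ref{lem:pair} occurs at parameters near $1$, so it is robust in $\R^d$. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

Multiplying the weights by a constant only reparametrizes the path, so we may assume $\min_kc_k=1$.
Then
\[
J(\bm\xi)\le\rho^2n\sum_k|\bm\xi_k|\le\rho^2n^{3/2}|\bm\xi|_m ,
\]
which gives $\sigma_{ij}\le\rho^2n^{3/2}$.
If $\rho\le1+n^{-3/2}$, the left side of (ii) is at most $\rho^2<2$, while the right side is at least $2$.

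Conversely, suppose that (ii) holds.
We may assume $\rho>1$, and choose $i,j$ with $c_i=\rho$ and $c_j=1$.
Then
\begin{equation}\label{eq:extreme}
(1-1/\rho)\,\sigma_{ij}\le1+\rho .
\end{equation}
We test \eqref{eq:Phi} on two configurations lying on a line.

First, let $\bm y$ take one value on $\{i,j\}$ and another on the remaining indices.
This gives $\sigma_{ij}\ge(1+\rho)(n-2)/2$.
By \eqref{eq:extreme}, $1-1/\rho\le2/(n-2)\le1/2$, so $\rho\le2$.

Second, put the value $\sqrt n$ at $i$ and $j$, the value $1$ at $\lfloor(n-2)/2\rfloor$ other indices and the value $-1$ at the rest, and subtract the mean.
The resulting configuration satisfies
\[
|\bm y|_m^2\le3n,\qquad|\bm y_i|\ge\sqrt n/2,\qquad J(\bm y)\ge2\lfloor(n-2)/2\rfloor\lceil(n-2)/2\rceil\ge n^2/8 .
\]
Thus $\sigma_{ij}\ge n^{3/2}/48$.
Now \eqref{eq:extreme} gives $\rho-1\le48\rho(1+\rho)n^{-3/2}\le288\,n^{-3/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:pair}}

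Let $\bm y(\lambda)$ minimize the objective in \eqref{eq:path} among vectors that are constant on every block.
When this configuration is admissible, it is characterized by
\begin{equation}\label{eq:contracted}
\sum_{k\in\alpha}m_k\{\bm a_k-\bm y_\alpha(\lambda)\}=\lambda\sum_{\beta\ne\alpha}W_{\alpha\beta}\,\bm p_{\alpha\beta}(\lambda),
\end{equation}
where $\bm p_{\alpha\beta}(\lambda)$ is the gradient of the norm at $\bm y_\alpha(\lambda)-\bm y_\beta(\lambda)$.
The data \eqref{eq:data} give $\bm y(1)=\bm y$.
By the implicit function theorem, $\bm y(\lambda)$ is admissible and continuously differentiable near $\lambda=1$.
Differentiating \eqref{eq:contracted} and comparing with \eqref{eq:balance}, we find $\bm y'(1)=-\bm\xi$ and $\bm p_{\alpha\beta}'(1)=\bm r_{\alpha\beta}$.

For $k\in\alpha$, define the residual
\[
\bm R_k(\lambda)=m_k\{\bm a_k-\bm y_\alpha(\lambda)\}-\lambda\sum_{\beta\ne\alpha}w(k,\beta)\,\bm p_{\alpha\beta}(\lambda).
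\]
The residuals sum to zero over each block.
Moreover, $\bm R_k(1)=\bm0$ for $k\notin S$, while $\bm R_i(1)=w_{ij}\bm v$ and $\bm R_i'(1)=w_{ij}\bm z$.

Set $\bm u_{kl}=\bm p_{\alpha\beta}(\lambda)$ for $k\in\alpha$ and $l\in\beta\ne\alpha$.
Inside a block $\alpha\ne S$ with $n_\alpha$ members, set
\[
\bm u_{kl}=\frac{\bm R_k(\lambda)-\bm R_l(\lambda)}{\lambda n_\alpha w_{kl}}.
\]
For $\lambda$ near $1$, the latter vectors have dual norm less than $1$.
With these choices, \eqref{eq:kkt} holds at every $k\notin S$, and so does the sum of the equations at $i$ and $j$.
Thus $\bm y(\lambda)$ is the minimizer subject to the single constraint $\bm x_i=\bm x_j$.

Consequently, $\bm x_i(\lambda)=\bm x_j(\lambda)$ if and only if $\bm x(\lambda)=\bm y(\lambda)$.
The subgradients on the edges leaving $S$ are unique, so by \eqref{eq:kkt} this happens if and only if
\begin{equation}\label{eq:iff}
\|\bm R_i(\lambda)\|_*\le\lambda w_{ij}.
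\end{equation}
Let $\gamma>1$ be the derivative in the hypothesis.
Then
\[
\|\bm R_i(\lambda)\|_*/w_{ij}-\lambda=(\gamma-1)(\lambda-1)+o(\lambda-1).
\]
So \eqref{eq:iff} holds strictly just below $\lambda=1$ and fails just above it.

The configuration $\bm y(\lambda)$ and the residuals depend continuously on the parameter, the data and the weights.
All the strict inequalities used above therefore persist under small changes, and the split is robust.
For the last assertion take $\bm v=\bm z/\|\bm z\|_*$, for which $\gamma=\|\bm z\|_*$. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}

Let $\mathbf M$ be the diagonal matrix of block masses.
Let $\bm G$ and $\mathbf H$ be the gradient and the Hessian of $J$, as a function of the block values, at $\bm y$.
By homogeneity, the system \eqref{eq:balance} for $\varepsilon\bm y$ is
\[
(\mathbf M+\varepsilon^{-1}\mathbf H)\bm\xi=\bm G .
\]
The operator $\mathbf M^{-1}\mathbf H$ is self-adjoint and nonnegative for $\ip{\cdot}{\cdot}_m$.
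Hence $\bm\xi$ converges to the orthogonal projection of $\mathbf M^{-1}\bm G$ onto $\ker\mathbf H$ in this inner product.

A vector $\bm\zeta$ belongs to $\ker\mathbf H$ if and only if $\bm\zeta_\alpha-\bm\zeta_\beta=s_{\alpha\beta}(\bm y_\alpha-\bm y_\beta)$ for all pairs and some scalars $s_{\alpha\beta}$.
Summing around a nondegenerate triangle shows that its three scalars are equal.
So all the scalars are equal, and $\ker\mathbf H$ is spanned by the translations and by $\bm y$.

Both $\bm y$ and $\mathbf M^{-1}\bm G$ are orthogonal to the translations.
Euler's identity gives $\ip{\mathbf M^{-1}\bm G}{\bm y}_m=J(\bm y)$.
The projection is therefore $J(\bm y)\bm y/|\bm y|_m^2$. \qed

\subsection{Proof of Lemma~\ref{lem:blow}}

Below, $K$ and the implied constants are uniform over $\mathcal W$ and over small $\theta$.

\emph{Step 1: $\bm z$ controls the rotation rates.}
Take the inner product of \eqref{eq:balance} with $\bm\xi_\alpha$ and sum over $\alpha$.
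The Hessian terms are nonpositive and the gradients are bounded, so $|\bm\xi|_m\le K$.
Put $\bm g_\beta=\bm p_{S\beta}+\bm r_{S\beta}$.
By \eqref{eq:z} and \eqref{eq:balance},
\[
w(i,C)\bm g_C+w(i,D)\bm g_D=m_i\bm\xi_S-w_{ij}\bm z,\qquad
w(j,C)\bm g_C+w(j,D)\bm g_D=m_j\bm\xi_S+w_{ij}\bm z .
\]
The determinant $\Gamma$ of this system is bounded away from zero, which bounds $\bm r_{SC}$ and $\bm r_{SD}$.
Equation \eqref{eq:balance} at the block $C$ then bounds $\bm r_{CD}$.
Thus
\begin{equation}\label{eq:rbound}
|\bm r_{\alpha\beta}|\le K(1+|\bm z|)\qquad\text{for all }\alpha\ne\beta .
\end{equation}
Let $\bm d_{\alpha\beta}=\theta^{-2}(\bm y_\alpha-\bm y_\beta)=(h_\alpha-h_\beta)\bm e+O(\theta)$.
Since $\mathbf H_{\alpha\beta}\bm d_{\alpha\beta}=\bm0$, we have $\ip{\bm r_{\alpha\beta}}{\bm d_{\alpha\beta}}=0$.
It follows that
\begin{equation}\label{eq:transverse}
|\ip{\bm r_{\alpha\beta}}{\bm e}|\le K\theta|\bm r_{\alpha\beta}|,\qquad\text{and so}\qquad|\ip{\bm z}{\bm e}|\le K(1+\theta|\bm z|).
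\end{equation}
The second claim of the lemma therefore follows from the first.

\emph{Step 2: bounded rotation forces a homothety.}
Suppose that $\bm z$ stays bounded along a sequence with $\theta\downarrow0$ and weights in $\mathcal W$.
Passing to a subsequence, assume that the weights and $\bm\xi$ converge.
By \eqref{eq:rbound}, the vectors $\bm r_{\alpha\beta}$ are bounded.

The matrix $\theta^2\mathbf H_{\alpha\beta}$ is the Hessian of the norm at $\bm d_{\alpha\beta}$.
Its kernel is $\R\bm d_{\alpha\beta}$, and its other eigenvalues are bounded away from zero because $\bm e\in U$.
Hence there are bounded scalars $s_{\alpha\beta}$ with
\[
\bm\xi_\alpha-\bm\xi_\beta=s_{\alpha\beta}\bm d_{\alpha\beta}+O(\theta^2).
\]
Sum this relation around the triangle, and use $\bm d_{SC}+\bm d_{CD}+\bm d_{DS}=\bm0$.
We obtain
\[
(s_{SC}-s_{CD})\{(h_S-h_C)\bm e+\theta\bm f\}+(s_{DS}-s_{CD})\{(h_D-h_S)\bm e-\theta\bm f\}=O(\theta^2).
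\]
The coefficient of $\bm f$ gives $s_{SC}-s_{DS}=O(\theta)$.
The coefficient of $\bm e$ then gives $s_{SC}-s_{CD}=O(\theta)$.
So in the limit there is a single scalar $s$ with $\bm\xi_\alpha-\bm\xi_\beta=s(h_\alpha-h_\beta)\bm e$.
In particular, the limit of $\ip{\bm\xi_\alpha}{\bm e}$ is an affine function of $h_\alpha$.

\emph{Step 3: the forces are not homothetic.}
Euler's identity gives $\ip{\bm p_{\alpha\beta}}{\bm e}\to\|\bm e\|\sign(h_\alpha-h_\beta)$, and \eqref{eq:transverse} gives $\ip{\bm r_{\alpha\beta}}{\bm e}\to0$.
By \eqref{eq:balance}, $\ip{\bm\xi_\alpha}{\bm e}\to\|\bm e\|F_\alpha$, where $F$ is computed from the limiting weights.
By Step 2, the points $(h_\alpha,F_\alpha)$ are collinear.
This contradicts the hypothesis. \qed

\subsection{Proof of Theorem~\ref{thm:kernel}}

Let $\bm e$ and $\bm f$ be the first two coordinate vectors.
Take $S=\{1,2\}$, $C=\{3\}$, $D=\{4,\ldots,n\}$ and $(h_C,h_S,h_D)=(-1,0,n)$.
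Define the reference data
\[
\bm a_1^*=(5-n)\bm e,\qquad\bm a_2^*=(3-n)\bm e,\qquad\bm a_3^*=(1-n)\bm e,\qquad\bm a_k^*=3\bm e\quad(k\in D).
\]
These are the data \eqref{eq:data} for unit weights and $\bm v=\bm e$, in the limit $\theta\downarrow0$ of \eqref{eq:triangle}.
Let
\[
Q=\{\bm a:\ |\bm a_k-\bm a_k^*|\le1/4\text{ for all }k\}.
\]
All distances within a dataset in $Q$ are less than $n+3$.
Choose $\delta>0$ so small that $(n+3)\delta\le t_0$ and $\kappa((n+3)\delta)\ge\{1-1/(100n)\}\kappa(0)$.
For $\bm a\in Q$, put
\[
w_{kl}(\bm a)=\kappa(\delta|\bm a_k-\bm a_l|)/\kappa(0).
\]
These weights are within $1/(100n)$ of $1$, and they range over a compact set $\mathcal W$.

We check the hypotheses of Lemma~\ref{lem:blow}.
On $Q$ we have $|\bm a_1-\bm a_3|>|\bm a_2-\bm a_3|$, and $|\bm a_1-\bm a_k|<|\bm a_2-\bm a_k|$ for $k\in D$.
Therefore $w_{13}<w_{23}$ and $w(2,D)<w(1,D)$, so $\Gamma<0$.
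Next, $(F_C,F_S,F_D)$ is within $1/100$ of $(1-n,\,4-n,\,3)$ in each entry.
The slope from $(h_C,F_C)$ to $(h_S,F_S)$ exceeds $2$, and the slope from $(h_S,F_S)$ to $(h_D,F_D)$ is less than $1$.
So the three points are not collinear.

By symmetry, $\bm z$ lies in the plane spanned by $\bm e$ and $\bm f$.
Lemma~\ref{lem:blow} shows that $|\ip{\bm z}{\bm f}|\to\infty$ and $\ip{\bm z}{\bm e}/\ip{\bm z}{\bm f}\to0$, uniformly over $Q$.
Fix a small $\theta$.
Since $Q$ is connected and $\bm z$ is continuous in $\bm a$, the sign of $\ip{\bm z}{\bm f}$ is constant on $Q$.
With this sign, set
\[
\bm v=(10\bm e\pm\bm f)/\sqrt{101}.
\]
Then $|\bm v-\bm e|\le1/10$, and $\ip{\bm v}{\bm z}>1$ throughout $Q$ if $\theta$ is small enough.

Let $T(\bm a)$ be the dataset \eqref{eq:data} formed from the configuration \eqref{eq:triangle}, the vector $\bm v$ and the weights $w(\bm a)$.
The map $T$ is continuous, and
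\[
|T(\bm a)_k-\bm a_k^*|\le\frac1{100}+\frac1{10}+O(\theta)\le\frac14
\]
for small $\theta$.
By Brouwer's theorem, $T$ has a fixed point $\bm a\in Q$.
The derivative of $t\mapsto|\bm v+t\bm z|$ at $0$ is $\ip{\bm v}{\bm z}>1$.
So Lemma~\ref{lem:pair} shows that $\bm a$ has a robust split under the weights $w(\bm a)$.

The dataset $\delta\bm a$ has kernel weights $\kappa(0)w(\bm a)$.
Its solution at the parameter $\delta\lambda/\kappa(0)$ is $\delta\bm x(\lambda)$, so it also has a robust split.
Kernel weights depend continuously on the data, and hence every dataset sufficiently close to $\delta\bm a$ has a split. \qed

\end{document}
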